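# On the relaxation of rate-independent phase transformations with several wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rate-independent transformations between $N$ linearly elastic phases with common moduli, together with the mixture model of Mielke, Theil and Levitas, in which energy and dissipation are relaxed separately. For $N=2$ this model is known to describe limits of evolving microstructures. We decide the question for every $N$. All solutions of the mixture model are limits of approximate pure-phase solutions if and only if one lamination normal is optimal for all mixtures. Otherwise, some solution cannot be approached by any evolution that respects the energy inequality. This happens for the cubic-to-tetragonal transformation. A second, more restrictive criterion characterizes the convergence of all almost minimizers of the incremental problem.

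## 1 Introduction

We study elastic solids, such as shape-memory alloys, that can transform between $N\ge2$ phases. A body $\Omega\subset\mathbb R^d$ of this kind is described by

1. a phase indicator $\chi$ with values in the set $P=\{\mathsf e_1,\dots,\mathsf e_N\}$ of unit coordinate vectors of $\mathbb R^N$;
2. a stored energy with density $\frac12|e(u)-\varepsilon_i|_{\mathbb C}^2$ in phase $i$, where $e(u)$ is the linearized strain, $\varepsilon_i$ is the $i$-th *well*, and $|X|^2_{\mathbb C}=X:\mathbb CX$;
3. the energies $\kappa_{ij}$ dissipated when a unit volume is converted from phase $i$ to phase $j$.

Under slow loading, the evolution is governed by a stability condition and an energy balance [MTL02]. In general one can only expect approximate solutions, because the phases tend to mix on arbitrarily fine scales.

### The mixture model

Mielke, Theil and Levitas [MTL02] therefore replace $\chi$ by a vector $\theta$ of volume fractions. The energy of $\theta$ is that of the best microstructure with these fractions. The dissipation between two mixtures is the least cost of converting one into the other. The resulting energy has been studied in [Koh91, SmW99, GMH02].

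These two minimizations are carried out independently. It is thus unclear whether the cheapest conversion can lead from one optimal microstructure to the next, and hence whether the mixture model is a relaxation of the *evolution*. Theil [The02] justified it for two phases with a common elasticity tensor. Mielke [Mie04] formulated the general relaxation problem for incremental schemes, and [MRS08] gives an abstract sufficient condition in terms of joint recovery sequences. Conti and Theil [CoT05] constructed evolving microstructures in single-slip plasticity, and the cost of reorienting a laminate is included in models such as [KoH11]. For the mixture model with $N\ge3$ we know of no result deciding the question.

### Our analysis

Let $V=\{\xi\in\mathbb R^N:\sum_i\xi_i=0\}$ and $B\xi=\sum_i\xi_i\varepsilon_i$. An oscillation with amplitude $\xi\in V$ and normal $\omega\in\mathbb S^{d-1}$ has the energy
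$$G(\omega)[\xi]=\tfrac12\min_{a\in\mathbb R^d}|B\xi-a\odot\omega|^2_{\mathbb C},\tag{1.1}$$
where $\odot$ is the symmetrized tensor product. The following statement summarizes Theorem 3.2.

**Theorem.** *Every solution of the mixture model, for every loading, is a limit of approximate pure-phase solutions if and only if*
$$\exists\,\nu\in\mathbb S^{d-1}\ \ \forall\,\omega\in\mathbb S^{d-1}:\qquad G(\omega)-G(\nu)\ \text{ is positive semidefinite on }V.\tag{L}$$

For $N=2$ the space $V$ is a line and (L) always holds, in agreement with [The02]. Sufficiency comes from laminating in the fixed direction $\nu$, which extends the two-phase construction.

The main point is necessity. The difficulty is that for $N\ge3$ the optimal microstructures, and even their energies, are unknown in general. We avoid computing them. We design a loading under which the conversions $i\to j$ act one at a time, and use an empty phase to permute the labels of the others. If the mixture model were correct, a single geometric pattern would be optimal under all relabelings $\pi$. Now
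$$\frac1{N!}\sum_\pi G(\omega)[\pi\xi]=\tfrac12\,g(\omega)\,|\xi|^2\tag{1.2}$$
with a *scalar* function $g$. The pattern can therefore oscillate only in directions minimizing $g$, and this leads to (L).

### The incremental problem

One may ask conversely whether *every* sequence of almost minimizers of the time-discrete problem converges to a solution of the time-discrete mixture model. In Theorem 6.1 we show that this holds, with convergence of energy and dissipation, if and only if
$$\exists\,\nu\in\mathbb S^{d-1}\ \ \forall\,\omega\in\mathbb S^{d-1}:\qquad G(\omega)-G(\nu)\ \text{ is zero or positive definite on }V.\tag{U}$$
Phases with different moduli and finite strains are not treated.

**Plan of the paper.** Section 2 contains the assumptions and the static tools. The first main result is stated in Section 3, illustrated in Section 4, and proved in Section 5. Section 6 deals with the incremental problem. Appendix A contains the Fourier arguments.

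## 2 Setup and assumptions

### 2.1 Energy and dissipation

**Hypothesis 2.1 (Elasticity).** The set $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz domain, normalized by $|\Omega|=1$. The tensor $\mathbb C$ is symmetric and positive definite on $\mathbb R^{d\times d}_{\rm sym}$, and $\varepsilon_1,\dots,\varepsilon_N\in\mathbb R^{d\times d}_{\rm sym}$.

**Hypothesis 2.2 (Dissipation).** We have $\kappa_{ii}=0$ and $\kappa_{ij}>0$ for $i\ne j$. Moreover, $\kappa_{ab}<\kappa_{ac}+\kappa_{cb}$ whenever $c\notin\{a,b\}$.

Both hypotheses are assumed throughout. Strictness in the triangle inequality is used only to prove that (L) and (U) are necessary.

Put $\Delta=\operatorname{conv}P$, $\mathscr P=\mathrm L^\infty(\Omega;P)$, $\mathscr M=\mathrm L^\infty(\Omega;\Delta)$ and $\bar v=\int_\Omega v\,\mathrm dx$. The weak $\mathrm L^2$ topology on $\mathscr M$ is compact and is induced by a metric $d_{\rm w}$. For $v\in \mathrm L^2(\Omega;\mathbb R^N)$ let
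$$\mathcal I(v)=\min_{u\in \mathrm H^1_0(\Omega;\mathbb R^d)}\frac12\int_\Omega|e(u)-Bv|_{\mathbb C}^2\,\mathrm dx .$$
This is a continuous quadratic form. Since $e(u)$ has mean zero,
$$\mathcal I(v)=\tfrac12|B\bar v|^2_{\mathbb C}+\mathcal I(v-\bar v).\tag{2.1}$$

Boundary displacements, body forces and chemical energies $w_i$ add a term $-\langle\ell,\chi\rangle$, up to a constant. Here $\ell_i=\varepsilon_i:\mathbb Ce(u_{\rm el})-w_i$, and $u_{\rm el}$ is the equilibrium displacement for $B=0$. We call $\ell$ the *load*.

For $\theta\in\Delta$ define the least energy $\psi$ and the *mixture function* $h$ by
$$\psi(\theta)=\inf\{\mathcal I(\chi):\chi\in\mathscr P,\ \bar\chi=\theta\},\qquad h(\theta)=\psi(\theta)-\tfrac12|B\theta|^2_{\mathbb C}.$$
The dissipation potential on $V$ is the infimal convolution of the single conversions,
$$D(\xi)=\min\Big\{\sum_{i\neq j}\kappa_{ij}m_{ij}\ :\ m_{ij}\ge0,\ \sum_{i\ne j}m_{ij}(\mathsf e_j-\mathsf e_i)=\xi\Big\}.$$
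It is convex and comparable to $|\xi|$. By the triangle inequality, $D(\vartheta-\theta)$ is the optimal transport cost from $\theta$ to $\vartheta$ for the cost $\kappa$. The functionals of the mixture model on $\mathscr M$ are
$$\mathcal J(\theta)=\mathcal I(\theta)+\int_\Omega h(\theta)\,\mathrm dx,\qquad \mathcal D(\theta,\vartheta)=\int_\Omega D(\vartheta-\theta)\,\mathrm dx .$$
On $\mathscr P$ they reduce to $\mathcal I(\chi)$ and $\int_\Omega\sum_{i,j}\kappa_{ij}\chi_i\chi'_j\,\mathrm dx$.

Let $\mathcal K=\{\zeta\in\mathbb R^N:\zeta_b-\zeta_a\le\kappa_{ab}\text{ for all }a,b\}$, so that $D(\xi)\ge\zeta\cdot\xi$ for $\zeta\in\mathcal K$. For $\chi,\chi'\in\mathscr P$, the volume undergoing a conversion other than $i\to j$ is
$$R_{ij}(\chi,\chi')=\big|\{\chi\ne\chi'\text{ and }(\chi,\chi')\ne(\mathsf e_i,\mathsf e_j)\}\big| .$$

**Lemma 2.3 (Single conversions).** *There are $c_0>0$ and $\zeta^{ij}\in\mathcal K$, for $i\ne j$, such that $\kappa_{ab}-\zeta^{ij}_b+\zeta^{ij}_a$ vanishes if $a=b$ or $(a,b)=(i,j)$, and is at least $c_0$ otherwise. In particular,*
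$$\mathcal D(\chi,\chi')\ge\zeta^{ij}\cdot(\bar\chi'-\bar\chi)+c_0R_{ij}(\chi,\chi')\qquad\text{for }\chi,\chi'\in\mathscr P.\tag{2.2}$$

*Proof.* Take $\zeta_a^{ij}=\frac12(\kappa_{ia}-\kappa_{aj})$. The quantity in question equals
$$\tfrac12(\kappa_{ia}+\kappa_{ab}-\kappa_{ib})+\tfrac12(\kappa_{ab}+\kappa_{bj}-\kappa_{aj}).$$
Both brackets are nonnegative. For $a\ne b$, the first vanishes exactly when $a=i$ and the second exactly when $b=j$. ∎

The next facts are standard in relaxation theory, cf. [Koh91, MTL02].

**Lemma 2.4.**

1. *The function $\psi$ is convex and continuous on $\Delta$. The functional $\mathcal J$ is uniformly continuous on $\mathscr M$ for the $\mathrm L^1$ norm.*
2. *For every $\theta\in\mathscr M$ there are $\chi_n\in\mathscr P$ with $\chi_n\rightharpoonup\theta$ and $\limsup_n\mathcal I(\chi_n)\le\mathcal J(\theta)$.*
3. *We have $\mathcal J(\theta)\ge\psi(\bar\theta)$, with equality for constant $\theta$.*

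*Proof.* On $\mathscr M$ we have $|\mathcal I(\theta)-\mathcal I(\vartheta)|\le C\|\theta-\vartheta\|_{\mathrm L^1}^{1/2}$. The mean of a pattern can be moved from $\theta$ to $\vartheta$ by changing it on a set of measure at most $C|\theta-\vartheta|$. This gives both continuity statements.

By Vitali's theorem, every open subset of $\Omega$ is, up to a null set, a disjoint union of arbitrarily small scaled copies of $\Omega$. Rescaling a pair $(\chi,u)\in\mathscr P\times\mathrm H^1_0$ to these copies preserves the averages of $\chi$ and of the energy density. Filling two complementary open sets with two such pairs proves convexity.

Suppose that $\theta$ is constant on each of finitely many disjoint open sets covering almost all of $\Omega$. Fill them with ever smaller copies of almost minimizing pairs. This gives $\chi_n\rightharpoonup\theta$ with $\limsup_n\mathcal I(\chi_n-\theta)\le\int_\Omega h(\theta)\,\mathrm dx$. As $\mathcal I$ is quadratic, $\mathcal I(\chi_n)=\mathcal I(\theta)+\mathcal I(\chi_n-\theta)+o(1)$. Statement (2) follows for such $\theta$, and in general by density. Statement (3) follows from (2), from $\mathcal I(\chi_n)\ge\psi(\bar\chi_n)$, and from (2.1). ∎

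### 2.2 Directions of oscillation

The forms $G(\omega)$ are even and continuous in $\omega$. We extend them to complex $\xi$ as Hermitian forms, and to $k\in\mathbb R^d\setminus\{0\}$ by $G(k)=G(k/|k|)$. With $g_{ij}(\omega)=G(\omega)[\mathsf e_i-\mathsf e_j]$ we have
$$G(\omega)[\xi]=-\sum_{i<j}g_{ij}(\omega)\,\xi_i\xi_j\qquad\text{for }\xi\in V.\tag{2.3}$$
Let $g$ be the arithmetic mean of the $g_{ij}$, $i<j$, and let permutations act by $\pi\mathsf e_i=\mathsf e_{\pi(i)}$. Since $\sum_{i<j}\xi_i\xi_j=-\frac12|\xi|^2$, formula (2.3) gives (1.2). We put
$$\mathcal N=\operatorname*{Argmin}_{\mathbb S^{d-1}}g,\qquad h_\nu(\theta)=\sum_i\theta_i\,G(\nu)[\mathsf e_i-\theta]=\sum_{i<j}g_{ij}(\nu)\,\theta_i\theta_j .$$

Let $\hat v$ be the unitary Fourier transform of $v$, extended by zero. For a nonempty closed set $Z=-Z\subset\mathbb S^{d-1}$ consider the seminorm given by
$$[v]_Z^2=\int_{\mathbb R^d}\operatorname{dist}(k/|k|,Z)\,|\hat v(k)|^2\,\mathrm dk\le2\|v\|^2_{\mathrm L^2}.$$
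We call $(v_n)$ *aligned with $Z$* if it is bounded in $\mathrm L^\infty(\Omega)$ and $[v_n]_Z\to0$. For weakly null sequences this is a support condition on Tartar's H-measure [Tar90]. The following facts belong to that theory and to the Fourier approach of [Koh91]. A direct proof is in Appendix A.

**Lemma 2.5.**

1. *Let $(v_n)$ be bounded in $\mathrm L^\infty(\Omega)$ and let $q\ge0$ be continuous on $\mathbb S^{d-1}$. If $q=0$ on $Z$, alignment with $Z$ implies $\int q(k/|k|)|\hat v_n|^2\,\mathrm dk\to0$. If $q>0$ outside $Z$, the converse implication holds.*
2. *If $v_n\rightharpoonup0$ is aligned with $Z$ and $Q$ is a bounded measurable matrix field, then $(Qv_n)$ is aligned with $Z$.*
3. *For bounded $1$-periodic $f$ of mean zero, $f(n\,x\cdot\nu)$ is aligned with $\{\pm\nu\}$. For every $\theta\in\mathscr M$ there are $\chi_n\in\mathscr P$ such that $\chi_n\rightharpoonup\theta$ and $\chi_n-\theta$ is aligned with $\{\pm\nu\}$.*
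4. *For $v\in\mathrm L^2(\Omega;V)$ we have $\mathcal I(v)\ge\int G(k)[\hat v]\,\mathrm dk$. The difference tends to zero along weakly null sequences that are bounded in $\mathrm L^\infty$.*

For $\nu\in\mathbb S^{d-1}$ define the excess over lamination in direction $\nu$ by
$$X_\nu(v)=\int_{\mathbb R^d}\big(G(k)-G(\nu)\big)[\hat v(k)]\,\mathrm dk .$$
For $\chi\in P$ we have $G(\nu)[\chi-\theta]=\sum_i\chi_iG(\nu)[\mathsf e_i-\theta]$. Hence (2.1), Plancherel's theorem and Lemma 2.5(4) give
$$\mathcal I(\chi)\ge\tfrac12|B\bar\chi|^2_{\mathbb C}+h_\nu(\bar\chi)+X_\nu(\chi-\bar\chi)\qquad\text{for }\chi\in\mathscr P.\tag{2.4}$$
In the same way, if $\chi_n\in\mathscr P$ and $\chi_n\rightharpoonup\theta$, then
$$\mathcal I(\chi_n)=\mathcal I(\theta)+\int_\Omega h_\nu(\theta)\,\mathrm dx+X_\nu(\chi_n-\theta)+o(1).\tag{2.5}$$

**Lemma 2.6 (Double laminates).** *Let $\nu,\omega\in\mathbb S^{d-1}$, $\xi\in V$ and $\theta\pm\xi\in\Delta$. There are $\chi_n\in\mathscr P$ with $\chi_n\rightharpoonup\theta$ and*
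$$\mathcal I(\chi_n)\to\tfrac12|B\theta|^2_{\mathbb C}+h_\nu(\theta)+\big(G(\omega)-G(\nu)\big)[\xi].\tag{2.6}$$
*If $\xi\ne0$ and $\chi_n-\theta$ is aligned with a set $Z\ni\nu$, then $\omega\in Z$. Furthermore, $h\le h_\nu$ for every $\nu$, and $h=h_\nu$ on $\Delta$ if and only if (L) holds with this $\nu$.*

*Proof.* Let $f$ take the values $\pm1$ on the two halves of its period, and set $\vartheta_n=\theta+f(n\,x\cdot\omega)\xi$. By Lemma 2.5 and (2.3),
$$\mathcal I(\vartheta_n)\to\tfrac12|B\theta|^2_{\mathbb C}+G(\omega)[\xi],\qquad\int_\Omega h_\nu(\vartheta_n)\,\mathrm dx\to h_\nu(\theta)-G(\nu)[\xi].$$
By Lemma 2.5(1),(3) and (2.5), we can choose $\chi_n\in\mathscr P$ with
$$d_{\rm w}(\chi_n,\vartheta_n)+[\chi_n-\vartheta_n]_{\{\pm\nu\}}+\Big|\mathcal I(\chi_n)-\mathcal I(\vartheta_n)-\int_\Omega h_\nu(\vartheta_n)\,\mathrm dx\Big|\le\frac1n .$$
This proves (2.6). If $\chi_n-\theta$ is aligned with $Z\ni\nu$, so is $\vartheta_n-\theta$. The latter sequence has norm $|\xi|$ and is also aligned with $\{\pm\omega\}$. For $\xi\ne0$ this forces $\omega\in Z$.

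The limit in (2.6) is at least $\psi(\theta)$. Taking $\xi=0$ gives $h\le h_\nu$. If $h=h_\nu$, taking $\theta$ to be the barycenter and $\xi$ small gives (L). Conversely, (L) makes $X_\nu$ nonnegative, and then (2.4) gives $h\ge h_\nu$. ∎

## 3 The time-continuous evolution

Given $\ell\in\mathrm W^{1,1}(0,T;\mathrm L^2(\Omega;\mathbb R^N))$, put $\mathcal E(t,\theta)=\mathcal J(\theta)-\langle\ell(t),\theta\rangle$. Let $\operatorname{Diss}(\theta;t)$ be the supremum of $\sum_l\mathcal D(\theta(t_{l-1}),\theta(t_l))$ over all partitions of $[0,t]$. A *mixture solution* is a curve $\theta:[0,T]\to\mathscr M$ such that, for all $t$,
$$\mathcal E(t,\theta(t))\le\mathcal E(t,\vartheta)+\mathcal D(\theta(t),\vartheta)\qquad\text{for all }\vartheta\in\mathscr M,\tag{S}$$
$$\mathcal E(t,\theta(t))+\operatorname{Diss}(\theta;t)=\mathcal E(0,\theta(0))-\int_0^t\langle\dot\ell,\theta\rangle\,\mathrm ds .\tag{E}$$
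A curve $\chi:[0,T]\to\mathscr P$ is a *$\delta$-solution* if it satisfies (E), and (S) for all competitors in $\mathscr P$, up to errors of at most $\delta$.

**Definition 3.1.** Let $\theta$ be a mixture solution. Consider sequences of curves $\chi_n:[0,T]\to\mathscr P$ with $\mathcal I(\chi_n(0))\to\mathcal J(\theta(0))$. We call $\theta$

- *attainable* if there is such a sequence of $\delta_n$-solutions with $\delta_n\to0$ and $\chi_n(t)\rightharpoonup\theta(t)$ for all $t$;
- *admissible* if there is such a sequence with $\bar\chi_n(t)\to\bar\theta(t)$ for all $t$ that satisfies "$\le$" in (E) up to errors tending to zero.

**Theorem 3.2 (Attainability of mixture solutions).** *Under Hypotheses 2.1 and 2.2, the following are equivalent.*

*(a) Condition (L) holds.*

*(b) For every load, every mixture solution is attainable.*

*(c) For every spatially constant Lipschitz load, every spatially constant mixture solution is admissible.*

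Admissibility involves neither stability nor global minimization. When (L) fails, the obstruction therefore applies to any microscopic dynamics that obeys the energy inequality. This includes viscous regularizations, and interfacial regularizations with vanishing initial interfacial energy.

**Corollary 3.3.**

1. *If the affine hull of the wells has dimension greater than $d$, some mixture solution is not admissible.*
2. *Suppose that the wells are pairwise compatible, that is, $\varepsilon_i-\varepsilon_j=a_{ij}\odot\nu_{ij}$ with unit vectors $\nu_{ij}$. Then all mixture solutions are attainable if and only if the $\nu_{ij}$ can all be chosen equal.*

*Proof.* In case (1), for each $\nu$ there is $\xi\in V$ such that $B\xi\ne0$ is $\mathbb C$-orthogonal to all $a\odot\nu$. Condition (L) would make $B\xi$ orthogonal to all $a\odot\omega$, but these span $\mathbb R^{d\times d}_{\rm sym}$. In case (2) we have $\min g_{ij}=0$. By (2.3), condition (L) holds exactly when all $g_{ij}$ have a common zero. ∎

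## 4 Examples

### 4.1 Failure for the cubic-to-tetragonal transformation

Let $d=N=3$ and $\varepsilon_i=\alpha I+\beta\,\mathbf b_i\otimes\mathbf b_i$, where $\beta\neq0$ and $(\mathbf b_i)$ is an orthonormal basis. Then
$$\varepsilon_i-\varepsilon_j=\beta(\mathbf b_i+\mathbf b_j)\odot(\mathbf b_i-\mathbf b_j),$$
and $g_{ij}$ vanishes only on the lines spanned by $\mathbf b_i\pm\mathbf b_j$. Hence $\gamma:=\min(g_{12}+g_{23})>0$, and (L) fails.

Here the failure can be made explicit. The relaxed energy vanishes on the convex hull of these wells [Bha93], so $h=0$. By Lemmas 2.3 and 2.4(3),
$$\theta(t)=\big(\tfrac{1-t}2,\tfrac12,\tfrac t2\big),\qquad t\in[0,1],$$
is a mixture solution for the load $\ell_i(t)=\varepsilon_i:\mathbb CB\theta(t)+\zeta_i^{13}$. The wells are affinely independent, so an affine boundary displacement produces this load, up to an irrelevant multiple of $(1,1,1)$.

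Suppose that $\theta$ were admissible. By Lemma 5.3 below, the initial and final patterns would both be optimal, and phase $2$ would not move. With $b_n=\chi_{n,2}(0)-\frac12$, their fluctuations would be $b_n(\mathsf e_2-\mathsf e_1)+o(1)$ and $b_n(\mathsf e_2-\mathsf e_3)+o(1)$ in $\mathrm L^2$. By Lemma 2.5(4), the sum of their energies is at least $\gamma/4+o(1)$. Optimality requires it to tend to zero.

### 4.2 Valid models with more than two phases

If $\mathbb C$ is isotropic and all wells are multiples of $I$, then $G$ does not depend on $\omega$. Thus (U) and (L) hold for every $N$.

The two conditions are different. Let $d=2$, $\varepsilon_1=0$, $\varepsilon_2=\mathbf b_1\odot\mathbf b_2$ and $\varepsilon_3=\mathbf b_1\otimes\mathbf b_1$. Then $G(\mathbf b_1)=0$, so (L) holds. Since $g_{12}(\mathbf b_2)=0<g_{13}(\mathbf b_2)$, condition (U) fails. Phases $1$ and $2$ may laminate with either of two normals, and only one of them suits phase $3$.

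## 5 Proof of Theorem 3.2

The implication (b)⇒(c) is immediate. We prove (a)⇒(b) in Section 5.1 and (c)⇒(a) in Sections 5.2–5.4.

### 5.1 Construction of evolving microstructures

**Lemma 5.1.** *Let $\chi_n\in\mathscr P$ and $\chi_n\rightharpoonup\theta$, with $\chi_n-\theta$ aligned with $\mathcal N$. For every $\vartheta\in\mathscr M$ there are $\chi'_n\in\mathscr P$ such that $\chi_n'\rightharpoonup\vartheta$, the sequence $\chi_n'-\vartheta$ is aligned with $\mathcal N$, and $\mathcal D(\chi_n,\chi_n')\to\mathcal D(\theta,\vartheta)$.*

*Proof.* Choose measurably an optimal transport plan $(m_{ij}(x))$ from $\theta(x)$ to $\vartheta(x)$. Set $Q_{ji}=m_{ij}/\theta_i$ if $\theta_i>0$, and $Q_{ji}=\delta_{ij}$ otherwise. Then $Q\theta=\vartheta$ and $Q\chi_n\in\mathscr M$. By Lemma 2.5(2), the weakly null sequence $Q\chi_n-\vartheta$ is aligned with $\mathcal N$.

On $\mathscr P$, the map $\mathcal D(\chi_n,\cdot)$ is the restriction of a continuous linear functional. Applying Lemma 2.5(3) to $Q\chi_n$ with some $\nu\in\mathcal N$, we find $\chi_n'\in\mathscr P$ with
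$$d_{\rm w}(\chi'_n,Q\chi_n)+[\chi_n'-Q\chi_n]_{\mathcal N}+\Big|\mathcal D(\chi_n,\chi_n')-\int_\Omega\sum_{i,j}\kappa_{ij}Q_{ji}\chi_{n,i}\,\mathrm dx\Big|\le\frac1n .$$
The integral converges to $\int_\Omega\sum_{i,j}\kappa_{ij}m_{ij}\,\mathrm dx=\mathcal D(\theta,\vartheta)$. ∎

Assume (L). Then $h=h_\nu$ by Lemma 2.6, and $\mathcal N=\{\omega:G(\omega)=G(\nu)\}$ by (2.3). For $\chi_n\in\mathscr P$ with $\chi_n\rightharpoonup\theta$, formula (2.5) yields
$$\liminf_n\mathcal I(\chi_n)\ge\mathcal J(\theta),\quad\text{and}\quad\mathcal I(\chi_n)\to\mathcal J(\theta)\ \text{ if $\chi_n-\theta$ is aligned with }\mathcal N.\tag{5.1}$$

Let $\theta$ be a mixture solution and put $\sigma(t)=\operatorname{Diss}(\theta;t)$.

*Step 1. Piecewise constant approximation.* For fixed $n$, the nonempty level sets of $\lfloor n\sigma\rfloor$ are finitely many consecutive intervals $I_0,I_1,\dots$. Choose $t_l\in I_l$, with $t_0=0$, and set $\theta_n=\theta(t_l)$ on $I_l$. Then $\|\theta_n(t)-\theta(t)\|_{\mathrm L^1}\le C/n$ for all $t$. In particular, $\theta([0,T])$ is relatively compact in $\mathrm L^1$.

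The difference $\sigma(t_l)-\operatorname{Diss}(\theta_n;t_l)$ is nonnegative and nondecreasing in $l$. Its last value tends to zero by lower semicontinuity of the variation. Thus $\operatorname{Diss}(\theta_n;\cdot)\to\sigma$ uniformly.

*Step 2. Energy balance.* Start from Lemma 2.5(3) and apply Lemma 5.1 successively to the finitely many values of $\theta_n$. By (5.1) and a diagonal choice, we obtain curves $\chi_n:[0,T]\to\mathscr P$, constant on each $I_l$, such that
$$d_{\rm w}(\chi_n(t),\theta(t))+|\mathcal I(\chi_n(t))-\mathcal J(\theta(t))|+|\operatorname{Diss}(\chi_n;t)-\sigma(t)|\to0$$
uniformly in $t$. Hence $\chi_n$ satisfies (E) up to a uniformly vanishing error.

*Step 3. Stability.* Take any $s_n\in[0,T]$ and $\chi'_n\in\mathscr P$. Along a subsequence, $s_n\to s$, $\chi_n'\rightharpoonup\vartheta$, and $\theta(s_n)\to\theta_*$ in $\mathrm L^1$. By continuity, $\theta_*$ satisfies (S) at time $s$. Since $\chi_n(s_n)\rightharpoonup\theta_*$, convexity of $\mathcal D$ and (5.1) give
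$$\liminf_n\big\{\mathcal E(s_n,\chi'_n)+\mathcal D(\chi_n(s_n),\chi_n')\big\}\ge\mathcal E(s,\vartheta)+\mathcal D(\theta_*,\vartheta)\ge\mathcal E(s,\theta_*)=\lim_n\mathcal E(s_n,\chi_n(s_n)).$$
The error in (S) therefore vanishes uniformly, and (b) is proved.

### 5.2 One conversion at a time

**Definition 5.2.** A sequence $(\chi_n)\subset\mathscr P$ is *optimal for* $\theta\in\Delta$ if $\bar\chi_n\to\theta$ and $\mathcal I(\chi_n)\to\psi(\theta)$. A *conversion path* consists of points $\theta^0,\dots,\theta^M\in\Delta$ and pairs $i_l\ne j_l$ with
$$\theta^l-\theta^{l-1}=s_l(\mathsf e_{j_l}-\mathsf e_{i_l}),\qquad s_l\ge0 .$$
It is *exact* if there are sequences $(\chi^l_n)_n$, optimal for $\theta^l$, such that $R_{i_lj_l}(\chi^{l-1}_n,\chi^l_n)\to0$ for $l=1,\dots,M$.

The next lemma uses a familiar argument: a limit in the energy inequality forces equality in each lower bound [MRS08]. See also [MRS23, Sec. 5.4], where this identifies the optimal decomposition in an infimal convolution of dissipation potentials.

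**Lemma 5.3.** *Let $\theta$ be a spatially constant mixture solution for a spatially constant load. Suppose that it runs monotonically through the segments of a conversion path. If $\theta$ is admissible, the path is exact.*

*Proof.* Let $\theta(t_l)=\theta^l$ with $0=t_0\le\dots\le t_M$, and put $\chi^l_n=\chi_n(t_l)$. The right-hand side of (E) for $\chi_n$ converges to that for $\theta$. For each $m\le M$ we obtain
$$\limsup_n\Big\{\mathcal I(\chi_n^m)+\sum_{l=1}^m\mathcal D(\chi_n^{l-1},\chi_n^l)\Big\}\le\psi(\theta^m)+\sum_{l=1}^m\zeta^{i_lj_l}\cdot(\theta^l-\theta^{l-1}).$$
By (2.2) and the continuity of $\psi$,
$$\limsup_n\Big\{\mathcal I(\chi^m_n)-\psi(\bar\chi^m_n)+c_0\sum_{l=1}^mR_{i_lj_l}(\chi_n^{l-1},\chi_n^l)\Big\}\le0 .$$
The energy difference and all terms of the sum are nonnegative, so they tend to zero. ∎

**Claim 1.** *If (c) holds and $N\geq3$, every conversion path is exact.*

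We have to realize the path by a Lipschitz load, although $\psi$ is only known to be convex and continuous.

*Step 1. Reduction to generic paths.* On the relative interior $\Delta^\circ$ the gradient $\nabla\psi$ is locally of bounded variation. Fix a direction. By Fubini's theorem and slicing [AFP00, Sec. 3.11], almost every line with this direction has two properties. First, $\psi$ is differentiable at almost every point of the line in $\Delta^\circ$. Second, $\nabla\psi$ agrees there almost everywhere with a function of locally bounded variation. Call such lines *good*.

For $\eta\in(0,1)$ and almost every $b\in\Delta^\circ$, all segments of the path $(1-\eta)\theta^l+\eta b$ lie in $\Delta^\circ$ and on good lines. Exactness passes to the limit $\eta\to0$, by continuity of $\psi$ and a diagonal argument. It thus suffices to consider paths of this kind.

*Step 2. Construction of the load.* On each segment, the one-sided essential limits of $\nabla\psi$ belong to $\partial\psi$, whose graph is closed. Fill the jumps with straight segments. Since $\partial\psi$ has convex values, the result is a rectifiable curve in the graph of $\partial\psi$. Parametrize it by arclength as $(\theta(t),p(t))$, and put $\zeta(t)=\zeta^{i_lj_l}$ on the $l$-th segment. At each corner $\theta^l$, insert a time interval in which $\theta$ rests while $p$ and $\zeta$ move affinely within $\partial\psi(\theta^l)$ and $\mathcal K$.

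We obtain Lipschitz curves with
$$p\in\partial\psi(\theta),\qquad\zeta\in\mathcal K,\qquad D(\dot\theta)=\zeta\cdot\dot\theta .$$
Set $\ell=p+\zeta$. For $\vartheta\in\mathscr M$, Lemma 2.4(3) gives
$$\mathcal J(\vartheta)+\mathcal D(\theta,\vartheta)\ge\psi(\theta)+(p+\zeta)\cdot(\bar\vartheta-\theta),$$
which is (S). The chain rule for convex functions gives $\frac{\mathrm d}{\mathrm dt}\psi(\theta)+D(\dot\theta)=\ell\cdot\dot\theta$, which integrates to (E). Now (c) and Lemma 5.3 prove Claim 1.

### 5.3 Averaging over relabelings

**Lemma 5.4.** *Suppose that $(\pi\chi_n)$ is optimal for $\pi\theta$ for every permutation $\pi$. Then $v_n=\chi_n-\bar\chi_n$ is aligned with $\mathcal N$, and $h(\pi\theta)=h_\nu(\pi\theta)$ for all $\pi$ and all $\nu\in\mathcal N$.*

*Proof.* Let $\nu\in\mathcal N$. By (2.4) and Lemma 2.6,
$$\limsup_nX_\nu(\pi v_n)\le h(\pi\theta)-h_\nu(\pi\theta)\le0\qquad\text{for every }\pi .$$
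On the other hand, (1.2) gives
$$\frac1{N!}\sum_\pi X_\nu(\pi v_n)=\frac12\int_{\mathbb R^d}\big(g(k)-\min g\big)|\hat v_n|^2\,\mathrm dk\ge0 .$$
Thus all the differences $h(\pi\theta)-h_\nu(\pi\theta)$ vanish, and the integral tends to zero. Lemma 2.5(1) gives the alignment. ∎

**Lemma 5.5.** *Let $N\ge3$. Suppose that $h(\theta)=h_\nu(\theta)$ for all $\nu\in\mathcal N$ and all $\theta\in\Delta$ with a zero component. Then each $g_{ij}$ is minimal at every point of $\mathcal N$, and $G$ is constant on $\mathcal N$.*

*Proof.* The point $\theta=\frac12(\mathsf e_i+\mathsf e_j)$ has a zero component. Therefore $g_{ij}(\nu)=4h(\theta)\le4h_\omega(\theta)=g_{ij}(\omega)$ for all $\nu\in\mathcal N$ and all $\omega$. The last assertion follows from (2.3). ∎

### 5.4 Conclusion of the proof

Assume (c). As (L) is automatic for $N=2$, let $N\ge3$. Fix $\theta\in\Delta$ and put $\theta^-=\theta+\theta_N(\mathsf e_1-\mathsf e_N)$, so that phase $N$ is empty in $\theta^-$.

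In $\pi\theta^-$ the phase $\pi(N)$ is empty. For $a<N$, converting all of phase $\pi(a)$ into it leads to $\pi\tau_a\theta^-$, where $\tau_a$ is the transposition of $a$ and $N$. These transpositions generate the symmetric group. We can therefore follow a closed walk that starts at the identity and visits every permutation. After it we add the conversion $1\to N$ of size $\theta_N$, which leads from $\theta^-$ to $\theta$.

By Claim 1 this path is exact. Consider one of its complete conversions $i\to j$. Up to sets of vanishing measure, phase $j$ is absent before the step, phase $i$ is absent after it, and no other conversion occurs. The step thus exchanges the labels $i$ and $j$, up to $o(1)$ in $\mathrm L^1$.

Let $\chi_n^-$ and $\chi_n$ be the patterns at the last two points of the path. By the preceding observation and Lemma 2.4(1), $(\pi\chi_n^-)$ is optimal for $\pi\theta^-$ for every $\pi$. Lemma 5.4 shows that $v_n^-=\chi^-_n-\bar\chi^-_n$ is aligned with $\mathcal N$. Since $\theta$ was arbitrary, it also provides the assumption of Lemma 5.5.

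Fix $\nu\in\mathcal N$. In the last step only the conversion $1\to N$ occurs, so
$$\chi_n-\bar\chi_n=v_n^-+b_n(\mathsf e_N-\mathsf e_1)+o(1)\quad\text{in }\mathrm L^2$$
with uniformly bounded scalar functions $b_n$. The form $G-G(\nu)$ vanishes on $\mathcal N$. By Lemma 2.5(1) and the Cauchy–Schwarz inequality, all terms of $X_\nu$ that involve $v_n^-$ tend to zero. Hence
$$X_\nu(\chi_n-\bar\chi_n)=\int_{\mathbb R^d}\big(g_{1N}(k)-g_{1N}(\nu)\big)|\hat b_n|^2\,\mathrm dk+o(1).$$
The integral is nonnegative by Lemma 5.5. As $(\chi_n)$ is optimal, (2.4) gives $h(\theta)\ge h_\nu(\theta)$. This holds for all $\theta\in\Delta$, so Lemma 2.6 yields (L). ∎

## 6 Approximate incremental minimization

### 6.1 Setup and convergence criterion

Let $\ell^1,\dots,\ell^M\in\mathrm L^2(\Omega;\mathbb R^N)$. Take initial patterns $\chi_n^0\in\mathscr P$ with $\chi^0_n\rightharpoonup\theta^0$ and $\mathcal I(\chi_n^0)\to\mathcal J(\theta^0)$. For $l=1,\dots,M$, let $\chi^l_n$ minimize
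$$\mathscr P\ni\chi\mapsto\mathcal I(\chi)-\langle\ell^l,\chi\rangle+\mathcal D(\chi_n^{l-1},\chi)\tag{6.1}$$
up to an error $\delta_n\to0$, and suppose that $\chi_n^l\rightharpoonup\theta^l$. We say that *the scheme converges* if, for all such data and all $l$, the limit $\theta^l$ minimizes
$$\mathscr M\ni\vartheta\mapsto\mathcal J(\vartheta)-\langle\ell^l,\vartheta\rangle+\mathcal D(\theta^{l-1},\vartheta),\tag{6.2}$$
and
$$\mathcal I(\chi_n^l)\to\mathcal J(\theta^l),\qquad\mathcal D(\chi_n^{l-1},\chi^l_n)\to\mathcal D(\theta^{l-1},\theta^l).\tag{6.3}$$

**Theorem 6.1 (Convergence of the incremental scheme).** *Under Hypotheses 2.1 and 2.2, the scheme converges if and only if (U) holds.*

### 6.2 Proof of Theorem 6.1

*Step 1. Sufficiency.* Assume (U), and suppose inductively that $\mathcal I(\chi_n^{l-1})\to\mathcal J(\theta^{l-1})$. By (2.5), $X_\nu(\chi_n^{l-1}-\theta^{l-1})\to0$. The least eigenvalue of $G(\omega)-G(\nu)$ on $V$ is continuous, nonnegative, and positive outside $\mathcal N$. Thus $\chi_n^{l-1}-\theta^{l-1}$ is aligned with $\mathcal N$ by Lemma 2.5(1).

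By Lemma 5.1 and (5.1), the upper limit of (6.1) at $\chi^l_n$ is at most the value of (6.2) at any $\vartheta$. By (5.1) and the convexity of $\mathcal D$, the lower limit of each term of (6.1) is at least the corresponding term of (6.2) at $\theta^l$. Hence $\theta^l$ is a minimizer, and the choice $\vartheta=\theta^l$ gives (6.3).

*Step 2. Merging phases preserves optimality.* Assume now that the scheme converges. Since (U) is automatic for $N=2$, let $N\ge3$. For $i\ne j$, let $F=F_{ij}$ be the linear map that sends $\mathsf e_i$ to $\mathsf e_j$ and fixes the other unit vectors.

**Claim 2.** *If $\chi_n\rightharpoonup\theta\in\Delta$ and $(\chi_n)$ is optimal for $\theta$, then $(F\chi_n)$ is optimal for $F\theta$.*

Given $\eta>0$, the convexity and continuity of $\psi$ provide $p$ with
$$\psi(\vartheta)\ge\psi(F\theta)+p\cdot(\vartheta-F\theta)-\eta\qquad\text{for all }\vartheta\in\Delta .$$
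Perform one step from $\chi^0_n=\chi_n$ with the load $p+\zeta$, where $\zeta=\zeta^{ij}-c_0\mathsf e_i$. By Lemma 2.3, the number $\kappa_{ab}-\zeta_b+\zeta^{ij}_a$ vanishes if $\mathsf e_b=F\mathsf e_a$ and is at least $c_0$ otherwise. The value of (6.1) at $\chi_n^1$ is therefore at least
$$\psi(F\theta)-p\cdot F\theta-\eta-\zeta^{ij}\cdot\bar\chi_n+c_0\big|\{\chi^1_n\ne F\chi_n\}\big| .$$
The value of (6.2) at the constant $F\theta$ is $\psi(F\theta)-p\cdot F\theta-\zeta^{ij}\cdot\theta$.

Every subsequence has a further subsequence with $\chi_n^1\rightharpoonup\theta^1$. Along it, convergence of the scheme gives
$$\limsup_n\big|\{\chi^1_n\ne F\chi_n\}\big|\le\eta/c_0,\qquad\|\theta^1-F\theta\|_{\mathrm L^1}\le C\eta,\qquad\mathcal I(\chi^1_n)\to\mathcal J(\theta^1).$$
As $\eta$ is arbitrary, Lemma 2.4(1) shows that $\mathcal I(F\chi_n)\to\psi(F\theta)$. This proves Claim 2.

*Step 3. Optimal sequences are aligned.* Let $(\chi_n)$ be as in Claim 2. Such a sequence exists for every $\theta\in\Delta$ by Lemma 2.4. Phase $i$ is absent from $F_{ij}\chi_n$, and merging a phase into an absent one exchanges their labels. Iterating Claim 2 along the walk of Section 5.4, we find that all relabelings of $F_{ij}\chi_n$ are optimal.

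By Lemma 5.4, each sequence $F_{ij}(\chi_n-\bar\chi_n)$ is aligned with $\mathcal N$. The maps $F_{12}$ and $F_{13}$ have trivial common kernel, so $\chi_n-\theta$ is aligned with $\mathcal N$ as well. Lemmas 5.4 and 5.5 also show that $G$ is constant on $\mathcal N$.

*Step 4. Conclusion.* Fix $\nu\in\mathcal N$. By Step 3, $X_\nu(\chi_n-\theta)\to0$, and (2.5) gives $h=h_\nu$. Thus (L) holds by Lemma 2.6.

Suppose that $(G(\omega)-G(\nu))[\xi]=0$ for some $\xi\in V\setminus\{0\}$. Let $\theta$ be the barycenter and scale $\xi$ so that $\theta\pm\xi\in\Delta$. By (2.6), the double laminate of Lemma 2.6 is optimal. It is aligned with $\mathcal N$ by Step 3, so $\omega\in\mathcal N$ and $G(\omega)=G(\nu)$. This is (U). ∎

## A Proof of Lemma 2.5

**Ad (1).** Let $q_1,q_2\ge0$ be continuous on the sphere, with $q_1=0$ wherever $q_2=0$. By compactness, for each $\eta>0$ there is $C_\eta$ with $q_1\le\eta+C_\eta q_2$. Apply this to $q$ and $\operatorname{dist}(\cdot,Z)$, in either order.

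**Ad (2).** Trigonometric polynomials are dense in $\mathrm L^2(\Omega)$ and $(v_n)$ is bounded in $\mathrm L^\infty$. It is therefore enough to treat multiplication by $\mathrm e^{\mathrm ik_0\cdot x}$. This translates $\hat v_n$ by $k_0$, which changes the weight in $[\,\cdot\,]_Z^2$ by a bounded function vanishing at infinity. Since $\hat v_n\to0$ in $\mathrm L^2_{\rm loc}$ by dominated convergence, the assertion follows.

**Ad (3).** For $f(s)=\mathrm e^{2\pi\mathrm ims}$ with $m\in\mathbb Z\setminus\{0\}$, the transform is $\widehat{1_\Omega}(k-2\pi mn\nu)$, and alignment follows by dominated convergence. The general case follows by approximation in $\mathrm L^2(0,1)$.

Given $\theta$, set $\chi_n(x)=\mathsf e_j$ if the fractional part of $n\,x\cdot\nu$ lies in
$$\Big[\sum_{i<j}\theta_i(x),\ \sum_{i\le j}\theta_i(x)\Big).$$
If $\theta$ takes finitely many values, the assertions follow from the first part and (2). In general, approximate $\theta$ uniformly within $\eta$ by such a function. The two corresponding patterns differ on sets whose measures have upper limit at most $C\eta$. Weak convergence and alignment therefore persist.

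**Ad (4).** For $u\in\mathrm H_0^1$ we have $\widehat{e(u)}=\mathrm i\,\hat u\odot k$, so the inequality follows from Plancherel's theorem and (1.1).

The minimizer in (1.1) has the form $a=A(\omega)\xi$, with $A$ continuous and odd. For a weakly null sequence $(v_n)$ bounded in $\mathrm L^\infty$, define real fields $U_n$ by
$$\hat U_n(k)=-\mathrm i\,1_{\{|k|>1\}}\,|k|^{-1}A(k/|k|)\,\hat v_n(k).$$
Then $U_n\rightharpoonup0$ in $\mathrm H^1(\mathbb R^d)$. Since $\hat v_n\to0$ in $\mathrm L^2_{\rm loc}$,
$$\frac12\int_{\mathbb R^d}|e(U_n)-Bv_n|^2_{\mathbb C}\,\mathrm dx=\int_{\mathbb R^d}G(k)[\hat v_n]\,\mathrm dk+o(1).$$
For $\varphi\in\mathrm C_c^\infty(\Omega;[0,1])$, use $\varphi U_n$ as a competitor in $\mathcal I(v_n)$ and write
$$e(\varphi U_n)-Bv_n=\varphi\big(e(U_n)-Bv_n\big)+U_n\odot\nabla\varphi-(1-\varphi)Bv_n .$$
The second term tends to zero in $\mathrm L^2$ by Rellich's theorem. The third has norm at most $C\|1-\varphi\|_{\mathrm L^2(\Omega)}$. Letting first $n\to\infty$ and then $\varphi\to1$ completes the proof. ∎
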